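# Disjointness of rescalings of time-changed horocycle flows: a proof without invariant distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaminio and Forni proved that distinct positive rescalings of a non-trivial smooth time change of a cocompact horocycle flow are disjoint. We give a simpler proof of the full theorem. Like theirs, it starts from Ratner's joining theorem. After that it needs only a constant-coefficient differential equation in $L^2$ and a geometric series. It uses no invariant distributions, no solvability theorem for the cohomological equation, and no distributional limit theorem.

## 1. Introduction

Let $G=\mathrm{PSL}_2(\mathbb R)$, let $\Gamma<G$ be a cocompact lattice, and give $M=\Gamma\backslash G$ its invariant probability measure $dx$. We write $\|\cdot\|$ for the $L^2$ norm and $W^s(M)$ for the $L^2$ Sobolev space of order $s$. The group acts on functions by $(g\phi)(x)=\phi(xg)$. Put

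$$
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
X=\frac12\begin{pmatrix}-1&0\\0&1\end{pmatrix},
$$

$$
h_t=e^{tU},\qquad k_t=e^{tV},\qquad g_r=e^{rX},\qquad S_t\phi=\int_0^t h_a\phi\,da .
$$

Then

$$
h_tg_r=g_rh_{e^rt},\qquad k_tg_r=g_rk_{e^{-r}t},\qquad S_tg_r=e^{-r}g_rS_{e^rt}. \tag{1}
$$

A function $F$ is a *coboundary* with *transfer function* $u$ if $u$ is finite and measurable and, for every $t$, we have $S_tF=(h_t-1)u$ almost everywhere. Two functions are *cohomologous* if their difference is a coboundary.

For continuous $\tau>0$, the time change of the horocycle flow is defined by $h^\tau_t(x)=xh_T$, where $S_T\tau(x)=t$. It preserves the probability measure proportional to $\tau\,dx$.

**Theorem** (Flaminio–Forni [FF19, Theorem 1]). *Let $\tau\in W^s(M)$, $s>2$, be strictly positive, and let $0<p<q$. If the flows $h^\tau_{pt}$ and $h^\tau_{qt}$ have a joining other than the product, then $\tau$ is cohomologous to a constant, with a transfer function in $L^2(M)$.*

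### Previous work

Ratner [R87a] showed that a non-trivial joining of two time changes produces a measurable cohomology on a finite cover. For rescalings, this relates $\tau$ to one of its geodesic translates. The problem solved in [FF19] is to show that such a relation forces $\tau$ to be cohomologous to a constant.

Kanigowski, Lemańczyk and Ulcigrai [KLU] first proved disjointness for a class of $\tau\in W^6$ that leaves out time changes cohomologous to harmonic forms. They used a new disjointness criterion and the Bufetov–Forni asymptotics of ergodic integrals.

The only previous proof of the full theorem that I know is that of [FF19]. Besides Ratner's theorem, it uses the theory of invariant distributions of [FF03] and the results of Dolgopyat and Sarig [DS] on horocycle windings. Ravotti, with an appendix by Corso [Rav], later gave shorter proofs of the asymptotics of [FF03] and of a limit theorem of [DS], for functions in $W^6$.

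### What is new

The contribution of this paper is the proof. Each step after Ratner's theorem is replaced by an elementary argument, given in full.

| Step | In [FF19] | Here |
|---|---|---|
| Upgrade a measurable transfer function to $L^2$ | Asymptotics and limit distributions of ergodic integrals, and the solvability theorem [FF03] | One differential equation and weak convergence (§3, Steps 1–2) |
| Treat the Casimir eigenvalue $0$ (harmonic forms) | Horocycle windings [DS] | Contraction along the opposite horocycle (§3, Steps 3–4) |
| Pass from the relation on the cover to $\tau$ | Classification of invariant distributions, their geodesic eigenvalues and Jordan blocks, and the solvability theorem [FF03] | A geometric series giving the transfer function explicitly (§2) |

Several ideas are borrowed. The differential equation goes back to Ratner [R87b] and Burger [Bu], and its form is that of [Rav, §3]; we rederive it in one line. Step 3 is the usual stable-leaf argument of Livšic theory [Li]. The idea of playing growth against boundedness in measure appears in [FF19], as does, in dual form, the operator $P_1^*P_2$ of §2.

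### Results used

The only deep input is the following theorem, which is also the starting point of [FF19]. We use its original measurable form, without the regularity statement that [FF19] adds to it.

**(R)** (Ratner [R87a].) *Let $\tau_1,\tau_2\in C^1(M)$ be strictly positive and have the same mean. Suppose that $h^{\tau_1}_t$ and $h^{\tau_2}_t$ have a joining other than the product. Then there are a finite-index subgroup $\widehat\Gamma<\Gamma$ and $G$-equivariant finite covers $\pi_1,\pi_2:\widehat M=\widehat\Gamma\backslash G\to M$ such that $\tau_1\circ\pi_1-\tau_2\circ\pi_2$ is a coboundary on $\widehat M$.*

We also use three classical facts, valid on every compact quotient of $G$.

**(E)** The map $x\mapsto xh_1$ is ergodic [Mo].

**(C)** The space $L^2(M)$ is the orthogonal sum of the eigenspaces $H_\mu$ of the Casimir operator $\Box=-(X^2+X+UV)$. These spaces are $G$-invariant. The eigenvalues $\mu$ are real and have no finite accumulation point [GGP, Chapter 1].

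**(T)** If $\tau_1$ and $\tau_2$ are cohomologous, then $h_t^{\tau_1}$ and $h_t^{\tau_2}$ are isomorphic, by a shift along orbits [R86, pp. 1–2].

## 2. A geometric series

**Proposition A.** *Let $\pi_1,\pi_2:\widehat M\to M$ be $G$-equivariant finite covers, let $\sigma>0$, and let $f\in L^2(M)$ have mean zero. If*

$$F=f\circ\pi_1-(g_\sigma f)\circ\pi_2$$

*is a coboundary with transfer function $u\in L^2(\widehat M)$, then $f$ is a coboundary with a transfer function in $L^2(M)$.*

*Proof.* The pullbacks $P_i\phi=\phi\circ\pi_i$ are isometric embeddings $L^2(M)\to L^2(\widehat M)$. They and their adjoints commute with $G$. Put

$$\lambda=e^\sigma>1,\qquad Q=\lambda^{-1}P_1^*P_2\,g_\sigma .$$

Then $\|Q\|\le\lambda^{-1}$, and $Qh_{\lambda t}=h_tQ$ by (1). Applying $P_1^*$ to the identity $S_tF=(h_t-1)u$ and using (1) gives

$$S_tf=(h_t-1)P_1^*u+QS_{\lambda t}f .$$

Iterating $N$ times, we obtain

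$$S_tf=(h_t-1)\sum_{n=0}^{N-1}Q^nP_1^*u+Q^NS_{\lambda^Nt}f .$$

The last term has norm at most $\lambda^{-N}\|S_{\lambda^Nt}f\|$, which tends to $0$ by the mean ergodic theorem. Hence $\sum_{n\ge0}Q^nP_1^*u\in L^2(M)$ is a transfer function for $f$. ∎

## 3. Measurable transfer functions are square integrable

The next proposition takes the place of [FF19, Lemma 1].

**Proposition B.** *If $F\in W^2(M)$ is a coboundary with transfer function $u$, then $u\in L^2(M)$.*

As motivation, $F=Uu$ formally gives $(X-X^2-\Box)u=VF$, and the operator on the left is invertible on $H_0^\perp$. We compare $u$ with the solution obtained by inverting it.

*Proof.* Write $F=\sum_\mu F_\mu$ with $F_\mu\in H_\mu$. The projections onto the spaces $H_\mu$ commute with $G$, and hence with $X$, $U$ and $V$. So $F_\mu\in W^2$, and the numbers

$$c_\mu=\|F_\mu\|+\|XF_\mu\|+\|VF_\mu\|$$

are square summable. Below, derivatives in $r$ are taken in $L^2$, and constants $C$ do not depend on $\mu$ or $r$.

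**Step 1: a homogeneous differential equation.** If $\phi$ is a coboundary with transfer function $\psi$, then (1) gives

$$e^rS_1g_r\phi=g_r(h_{e^r}-1)\psi=(h_1-1)g_r\psi. \tag{2}$$

Put $Z_\mu(r)=e^rS_1g_rF_\mu$. The function $(X^2+X+\mu)F_\mu=-UVF_\mu$ is a coboundary with transfer function $-VF_\mu$. Therefore

$$Z_\mu''-Z_\mu'+\mu Z_\mu=e^rS_1g_r(X^2+X+\mu)F_\mu=-(h_1-1)g_rVF_\mu. \tag{3}$$

We subtract a particular solution of (3). The operator $X$ is skew-adjoint, and for $z=i\xi$ with $\xi$ real,

$$|z-z^2-\mu|^2=\xi^2+(\xi^2-\mu)^2\ \ge\ \min\left(\frac{|\mu|}2,\frac{\mu^2}4\right).$$

The left side is also at least $|z|^2$, and the non-zero eigenvalues $\mu$ are bounded away from $0$. By the spectral theorem, for $\mu\neq0$ we may therefore define

$$w_\mu=(X-X^2-\mu)^{-1}VF_\mu\in H_\mu,\qquad\text{with}\qquad \|w_\mu\|+\|Xw_\mu\|\le Cc_\mu .$$

In particular $w=\sum_{\mu\ne0}w_\mu$ lies in $L^2$. Put

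$$v_\mu(r)=g_rw_\mu\quad(\mu\ne0),\qquad v_0(r)=\int_0^r g_a(1-X)^{-1}VF_0\,da .$$

In both cases $v_\mu''-v_\mu'+\mu v_\mu=-g_rVF_\mu$. So the $H_\mu$-valued function $Y_\mu=Z_\mu-(h_1-1)v_\mu$ satisfies

$$Y_\mu''-Y_\mu'+\mu Y_\mu=0,\qquad \|Y_\mu(0)\|+\|Y_\mu'(0)\|\le Cc_\mu. \tag{4}$$

Let $Y=\sum_\mu Y_\mu$ and $u_0=u-w$. Applying (2) to $F$ gives

$$
\begin{aligned}
Y(r)&=e^rS_1g_rF-(h_1-1)\bigl(g_rw+v_0(r)\bigr)\\
&=(h_1-1)\bigl(g_ru_0-v_0(r)\bigr).
\end{aligned} \tag{5}
$$

We have $\|v_0(r)\|\le C|r|$, and both $g_ru_0$ and $h_1g_ru_0$ have the same distribution as $u_0$. The two lines of (5) thus give two estimates:

**(a)** $\|Y(r)\|\le C(e^r+1+|r|)$ for all real $r$.

**(b)** For every $\alpha>0$, $e^{-\alpha r}Y(r)\to0$ in measure as $r\to+\infty$.

**Step 2: $Y(r)$ does not depend on $r$.** By (4), $Y_\mu$ is a combination, with two fixed vector coefficients, of the exponentials

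$$e^{z_\pm r},\qquad z_\pm=\tfrac12\pm\sqrt{\tfrac14-\mu},$$

or of $e^{r/2}$ and $re^{r/2}$ when $\mu=\frac14$.

If $\mu<0$, then $z_+>1$ and $z_-<0$. Letting $r\to\pm\infty$ in (a) shows that $Y_\mu=0$.

If $\mu\ge0$ and $Y_\mu$ is not constant in $r$, then $Y_\mu$ has a *growth rate* $\rho(r)=r^je^{\alpha r}$, with $\alpha>0$ and $j\in\{0,1\}$. By this we mean

$$0<\limsup_{r\to+\infty}\frac{\|Y_\mu(r)\|}{\rho(r)}<\infty. \tag{6}$$

For $\mu\ge1$ this rate is $e^{r/2}$, and the upper bound is uniform. Indeed, with $\nu=\sqrt{\mu-1/4}$,

$$Y_\mu(r)=e^{r/2}\Bigl(Y_\mu(0)\cos\nu r+\bigl(Y_\mu'(0)-\tfrac12Y_\mu(0)\bigr)\frac{\sin\nu r}{\nu}\Bigr),$$

so $\|Y_\mu(r)\|\le Cc_\mu e^{r/2}$.

Suppose that some $Y_\mu$ is not constant. Only finitely many eigenvalues lie in $[0,1)$, so only finitely many rates occur. Let $\rho$ be the fastest. Since $\sum c_\mu^2<\infty$, the family $Y(r)/\rho(r)$, $r\ge1$, is bounded in $L^2$. By (b) it tends to $0$ in measure. It therefore tends to $0$ in $L^1$, and hence weakly in $L^2$.

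Each component $Y_\mu(r)/\rho(r)$ then tends to $0$ weakly. It stays in a fixed space of dimension at most two, so it tends to $0$ in norm. This contradicts (6) for a component whose rate is $\rho$. Hence $Y(r)=Y(0)$ for all $r$.

**Step 3: increments along the opposite horocycle.** By (5), the equality $Y(r)=Y(0)$ says that the function $g_ru_0-u_0-v_0(r)$ is $h_1$-invariant. By (E) it is constant almost everywhere. Applying $k_t-1$ and using (1), we get

$$(k_t-1)u_0=g_r(k_{e^{-r}t}-1)u_0-(k_t-1)v_0(r). \tag{7}$$

Fix $t$ and let $r\to+\infty$. The first term on the right tends to $0$ in measure, because translation is continuous in measure and $g_r$ preserves the measure.

For the second term, the resolvent formula $(1-X)^{-1}=\int_0^\infty e^{-b}g_b\,db$ and (1) give

$$
\begin{aligned}
\|(k_t-1)v_0(r)\|
&\le\int_0^r\!\!\int_0^\infty e^{-b}\,\|(k_{e^{-a-b}t}-1)VF_0\|\,db\,da\\
&\le |t|\,\|V^2F_0\|\int_0^\infty\!\!\int_0^\infty e^{-a-2b}\,db\,da
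\ \le\ |t|\,\|V^2F_0\|.
\end{aligned}
$$

Fatou's lemma, applied to (7) along a sequence on which the first term converges almost everywhere, yields $\|(k_t-1)u_0\|\le|t|\,\|V^2F_0\|$.

**Step 4: conclusion.** Put $\ell(g)=\|gu-u\|\in[0,\infty]$. Then $\ell(gg')\le\ell(g)+\ell(g')$ and $\ell(g^{-1})=\ell(g)$. The coboundary equation and Step 3 give

$$\ell(h_t)\le|t|\,\|F\|,\qquad \ell(k_t)\le|t|\,\|V^2F_0\|+2\|w\|.$$

The products $h_ak_bh_c$ with $|a|,|b|,|c|\le1$ form a set with non-empty interior. So $\ell$ is bounded near the identity and, since $G$ is connected, on every compact set.

Choose a compact set $D\subset G$ with $xD=M$ for every $x\in M$. Let $dg$ be the Haar measure that agrees locally with $dx$. Then

$$\int_M\!\int_M|u(y)-u(x)|^2\,dy\,dx\le\int_M\!\int_D|u(xg)-u(x)|^2\,dg\,dx=\int_D\ell(g)^2\,dg<\infty .$$

Thus $u-u(x)\in L^2$ for some $x$, and so $u\in L^2$. ∎

## 4. Proof of the theorem

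**Reduction to $\tau\in C^1\cap W^2$.** For $s>5/2$ this is the Sobolev embedding. To cover every $s>2$, we replace the continuous function $\tau$ by its average $S_1\tau$. This average is positive, lies in $W^2$ and has the same mean. The difference $S_1\tau-\tau$ is a coboundary with continuous transfer function $\int_0^1(1-t)h_t\tau\,dt$. By (T), the replacement changes neither the hypothesis on joinings nor the conclusion.

It remains to check that $S_1\tau\in C^1$. Since $s-1>1$, the two-dimensional Sobolev embedding gives, for $\phi\in C_c^\infty(\mathbb R\times\mathbb R^2)$,

$$\sup_y\int|\phi(t,y)|^2\,dt\le C\int\|\phi(t,\cdot)\|^2_{W^{s-1}(\mathbb R^2)}\,dt\le C\|\phi\|^2_{W^{s-1}(\mathbb R^3)} .$$

Cover $M$ by finitely many flow boxes for $h_t$ and take a partition of unity. The inequality above then gives

$$\sup_x\int_0^1|\phi(xh_t)|\,dt\le C\|\phi\|_{W^{s-1}}\qquad(\phi\in C^\infty(M)).$$

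The maps $x\mapsto xh_t$, $0\le t\le1$, have uniformly bounded derivatives. Applying the last estimate to $\phi$ and its first derivatives therefore gives $\|S_1\phi\|_{C^1}\le C\|\phi\|_{W^s}$. By density, $S_1\tau\in C^1$.

**The main argument.** Now let $\tau\in C^1\cap W^2$, and put $\lambda=q/p=e^\sigma$, so that $\sigma>0$. The joinings of $h^\tau_{pt}$ and $h^\tau_{qt}$ are exactly those of $h^\tau_t$ and $h^\tau_{\lambda t}$. By (1),

$$S_{\lambda T}\tau(xg_\sigma)=\lambda\,S_T(g_\sigma\tau)(x),\qquad xh_Tg_\sigma=xg_\sigma h_{\lambda T}.$$

So the map $x\mapsto xg_\sigma$ is an isomorphism from $h^{g_\sigma\tau}_t$ to $h^\tau_{\lambda t}$. Hence $h^\tau_t$ and $h_t^{g_\sigma\tau}$ have a joining other than the product.

The functions $\tau$ and $g_\sigma\tau$ have the same mean, so (R) applies. With $f=\tau-\int_M\tau\,dx$, it shows that

$$F=f\circ\pi_1-(g_\sigma f)\circ\pi_2\in W^2(\widehat M)$$

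is a coboundary on a finite cover $\widehat M$. By Proposition B, applied on $\widehat M$, its transfer function is in $L^2$. By Proposition A, $f$ is a coboundary with a transfer function in $L^2(M)$. ∎
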